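\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Fb}{\bar F}
\title{\textbf{Light-tail limit laws for totally skewed stable\\
and max-stable random fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Totally skewed stable fields and max-stable fields have one heavy tail
and one light tail. Their extremes on the heavy side are well
understood, but on the light side exact asymptotics have been available
only for particular processes. We prove analogues of the Gaussian
theorems of Pickands and Berman for the light side, for every index of
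stability $\alpha\in(0,2)$, for minima of max-stable fields, and in every
dimension. The size of an extreme episode is set by the Hellinger
distance between spectral functions in the stable case, and by their
total variation distance in the max-stable case. A one-sided condition on
these functions reduces the tail of the supremum to an exponential moment
and gives its order, even if the sample paths are nowhere bounded. With
further local regularity we obtain the exact constant. Over growing
regions we obtain a Gumbel limit under a logarithmic condition on the
dependence, and we show that the rate in this condition is optimal.
\end{abstract}

\section{Introduction}
Many spatial quantities, such as rainfall or received signal power, are
modelled as sums or maxima of heavy-tailed non-negative shocks. Sums lead
to totally skewed stable fields \citep{st94} and maxima lead to
max-stable fields \citep{haan84}. Large values of either field come from
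a single shock, and there is a well developed theory for them
\citep{root78,st94}. Small values are of a different kind, since they
need a large number of shocks to be simultaneously weak at some site.
They describe the driest or worst served point of a region. The infimum
of a max-stable field also governs the cost of simulating it exactly
\citep{osz18}. We reverse the scale, so that these values form the upper
tail of a stationary field $\{X(t),t\in\R^d\}$, and study
\begin{equation}
 R_K(u)=\frac{\Pr\{\sup_{t\in K}X(t)>u\}}{\Pr\{X(0)>u\}},
 \qquad K\subset\R^d,
 \label{eq:ratio}
\end{equation}
as $u$ increases to the upper end point of $X(0)$.

For Gaussian processes, which correspond to the index $\alpha=2$,
\citet{pick69} found the exact asymptotics of ratio~\eqref{eq:ratio}; see
\citet{pit96} for fields. Over growing regions the normalised supremum
has a Gumbel limit if the correlation is $o(1/\log|t|)$, a condition due
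to \citet{berm64} whose rate is optimal \citep{my75}.

The corresponding problem for $\alpha<2$ has been studied by Albin. He
obtained exact results for stable L\'evy motion \citep{alb93} and for
classes of moving averages on the line, including processes that are
differentiable in probability \citep{alb97,alb00}. For general totally
skewed processes he obtained upper and lower bounds \citep{alb99}. The
reciprocal of a max-stable field is the inverted max-stable field of
\citet{wt12}, whose joint tails have been studied at finitely many sites.
When the shocks are indicator functions its supremum is a covering time,
for which \citet{jan86} found the limit law. To our knowledge, a general
counterpart of Pickands' theorem has remained open for both classes. In
particular, we know of no such result for stable fields with
multidimensional time, or for the infimum of the Brown--Resnick field.

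Two features of the Gaussian case are missing. Conditioning on $X(0)$
does not leave an independent residual field, and the increments of $X$
are in general heavy-tailed in both directions. We deal with the first
difficulty by showing that $R_K$ is always non-decreasing. This allows
conditioning to be replaced by exponential tilting, which acts explicitly
on the shocks. We deal with the second by chaining along lower envelopes
of the spectral functions, for which all increments have a sub-Gaussian
upper tail. The outcome is
\[
 R_K(u)\sim\cH\,|K|\,q^{-d},
\]
where $|K|$ is the volume of $K$, the scale $q$ is an explicit function of
$u$, and $\cH\in(0,\infty)$ is a generalised Pickands constant in the
sense of \citet{deh17}.

Several of our tools have precedents. The monotonicity of $R_K$ is known
for Gaussian vectors, by a different argument \citep{cck15}, and
\citet{lif94} related Gaussian suprema to their Laplace transforms. The
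tilted field is a likelihood ratio field, and we borrow Hellinger
transforms from \citet{lecam86} and the idea of one-sided chaining with
Hellinger brackets from \citet{ws95}. The passage from small cubes to
regions is the double sum method of \citet{pick69}.

Section~\ref{sec:fields} defines the two classes of fields and our
conditions. Section~\ref{sec:tails} gives the results for a fixed region
and applies them to smooth, log-normal and gamma spectral functions.
Section~\ref{sec:growing} treats growing regions. All proofs are in the
Appendix.

\section{Totally skewed stable and inverted max-stable fields}
\label{sec:fields}
\subsection{Spectral representations}
Let $p_t$, $t\in\R^d$, be probability densities on a $\sigma$-finite
measure space $(E,m)$; we call them spectral functions. We assume
stationarity, in the sense that
$\int\varphi(p_{t_1+s},\dots,p_{t_j+s})\dd m$ does not depend on $s$ for
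any measurable $\varphi\ge0$ that is homogeneous of degree one.

For $\alpha\in(0,2)$ put $f_t=p_t^{1/\alpha}$ and
\[
 \psi(y)=\frac{y^\alpha}{\alpha(\alpha-1)}\quad(\alpha\ne1),\qquad
 \psi(y)=y\log y\quad(\alpha=1),
\]
so that $\psi''(y)=y^{\alpha-2}$. Let $N$ be a Poisson process on
$(0,\infty)\times E$ with intensity $n\nu$, where $n>0$ and
$\nu(\mathrm{d}x,\mathrm{d}v)=x^{-1-\alpha}\dd x\,m(\mathrm{d}v)/\Gamma(2-\alpha)$.
For $g\ge0$ with $\int g^\alpha\dd m<\infty$, write $h(x,v)=xg(v)$ and
\begin{equation}
 \ell_n(g)=-\int(h-1+e^{-h})\dd N-\int(1-e^{-h})\dd(N-n\nu).
 \label{eq:ell}
\end{equation}
Both integrals exist because $\int\min(h^2,1)\dd\nu<\infty$. For real
$\theta_i$ with $\sum\theta_ig_i\ge0$, the exponential formula for
Poisson integrals gives
\begin{equation}
 \log\E\exp\Big\{\sum\theta_i\ell_n(g_i)\Big\}
 =n\int\Big\{\psi\Big(\sum\theta_ig_i\Big)-\sum\theta_i\psi(g_i)\Big\}\dd m .
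 \label{eq:transform}
\end{equation}
In particular $e^{\ell_n(g)}$ is a probability density. Under the tilted
law, $N$ is Poisson with intensity $\mu=ne^{-xg}\nu$. For $g'\ge g$, the
difference $\ell_n(g')-\ell_n(g)$ is then given by
expression~\eqref{eq:ell} with $h=x(g'-g)$ and with $\mu$ in place of
$n\nu$. These facts are immediate on sets of finite $\nu$-measure and
follow in general by taking limits.

The totally skewed $\alpha$-stable field is $X(t)=\ell_1(f_t)+\psi(1)$. Up
to location and scale it is minus the integral of $f_t$ against an
$\alpha$-stable random measure with skewness one, and
$\E e^{\lambda X(t)}=e^{\psi(\lambda)}$ for $\lambda>0$.

We use the label $\alpha=0$ for the inverted max-stable field
$X(t)=\inf_i\Gamma_i/p_t(V_i)$, where $N=\{(\Gamma_i,V_i)\}$ is a Poisson
process on $(0,\infty)\times E$ with intensity
$\mathrm{d}\gamma\,m(\mathrm{d}v)$. Here $X$ has unit exponential margins
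and $1/X$ is max-stable.

Suprema and infima over $t$ are understood in the lattice sense, that is,
up to null sets. They are attained on countable subsets, so no version of
$X$ has to be chosen. We write $p_Q=\inf_{t\in Q}p_t$ and
$f_Q=p_Q^{1/\alpha}$. The maximum norm is $|t|$, the Euclidean norm is
$\|t\|$, and $c$, $C$ are positive constants that may change from line to
line.

\subsection{Exponential tilting and regularity conditions}
Let $\Fb(u)=\Pr\{X(0)>u\}$, with upper end point $u^*$. Then $u^*=0$ for
$0<\alpha<1$ and $u^*=\infty$ otherwise. For $\alpha>0$ we parameterise
the level by
\[
 u=\psi'(\lambda),\qquad n=\lambda^\alpha,\qquad
 Z_n(t)=\lambda X(t)-\psi(\lambda).
\]
Thus $n=\{(\alpha-1)u\}^{\alpha/(\alpha-1)}$ if $\alpha\ne1$ and
$n=e^{u-1}$ if $\alpha=1$, and $X(t)>u$ is equivalent to
$Z_n(t)>n/\alpha$. By equation~\eqref{eq:transform}, $Z_n$ has the same law
as $t\mapsto\ell_n(f_t)$, and we identify the two. For $\alpha=0$ we put
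$\lambda=1$, $n=u$ and $e^{Z_n(t)}=e^n1\{X(t)>n\}$. In all cases
$u\uparrow u^*$ means $n\to\infty$. Define
\[
 G_K(n)=\E\sup_{t\in K}e^{Z_n(t)} .
\]
For positive weights $w_i$ with sum one and
$\boldsymbol t=(t_1,\dots,t_j)$, we have
$\E\exp\{\sum w_iZ_n(t_i)\}=\exp\{-nD(w,\boldsymbol t)\}$, where
\[
 D(w,\boldsymbol t)=
 \begin{cases}
 \int\{\sum w_i\psi(f_{t_i})-\psi(\sum w_if_{t_i})\}\dd m,&\alpha>0,\\
 \int\max_ip_{t_i}\dd m-1,&\alpha=0.
 \end{cases}
\]
We compare spectral functions through
\[
 \rho(p,p')=\int(\sqrt p-\sqrt{p'})^2\dd m\quad(\alpha>0),\qquad
 \rho(p,p')=\int|p-p'|\dd m\quad(\alpha=0).
\]
For $\alpha>0$, the gap $\sum w_i\psi(y_i)-\psi(\sum w_iy_i)$ is
continuous and homogeneous of degree $\alpha$. It vanishes only on the
diagonal, and there exactly to second order. It is therefore comparable
to $\max_{i,k}(y_i^{\alpha/2}-y_k^{\alpha/2})^2$. In particular,
\begin{equation}
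 e^{-Cn\rho(g^\alpha,g'^\alpha)}\le
 \E e^{\{\ell_n(g)+\ell_n(g')\}/2}\le e^{-cn\rho(g^\alpha,g'^\alpha)} .
 \label{eq:hell}
\end{equation}

Let $\omega$ be regularly varying at $0$ with index $\kappa>0$, and let
$q=q(n)\to0$ satisfy $n\omega(q)\to1$. We use the following conditions.
\begin{description}
\item[(A)] For small $\delta$ and $t$,
 $\rho(p_0,p_{[-\delta,\delta]^d})\le C\omega(\delta)$ and
 $\rho(p_0,p_t)\ge c\,\omega(|t|)$. Also $\rho(p_0,p_t)>0$ for all
 $t\ne0$.
\item[(B)] At least one of the following holds.

 $(i)$ With the supremum taken over $|s|,|t|\le\delta$,
 $|s-t|\le\eta\delta$, and with the square replaced by $|p_s-p_t|$ if
 $\alpha=0$,
 \[
 \lim_{\eta\downarrow0}\limsup_{\delta\downarrow0}\frac1{\omega(\delta)}
 \int\sup(\sqrt{p_s}-\sqrt{p_t})^2\dd m=0 .
 \]
 $(ii)$ $\alpha>0$ and $\kappa>d$.

 $(iii)$ $\alpha>0$, $\kappa>d/2$, and $t\mapsto p_t(v)$ is quasi-concave
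 for almost every $v$.
\item[(C)] The limit
 $\Delta(w,\boldsymbol t)=\lim_{\delta\downarrow0}D(w,\delta\boldsymbol t)/\omega(\delta)$
 exists for all $w$ and $\boldsymbol t$.
\end{description}
Condition (C) says that, after tilting by $e^{Z_n(0)}$, the Laplace
transforms of $\lambda\{X(qt)-X(0)\}$ converge. It replaces Pickands'
assumption on the correlation at the origin. Condition (B) is used only
to approximate a cube by a grid.

Fix $\kappa'\in(0,\kappa)$, with $\kappa'>d$ under (B)$(ii)$ and
$\kappa'>d/2$ under (B)$(iii)$. Under (A), the function $\rho(p_0,p_t)$ is
continuous in $t$. Potter's bounds \citep[Theorem 1.5.6]{bgt87} then give,
for small $\delta$, large $n$ and any fixed $A>0$,
\begin{align}
 \rho(p_t,p_Q)&\le C\omega(\delta)2^{-j\kappa'}
 &&\text{if $Q\ni t$ is a cube of side $2^{-j}\delta$, $j\ge0$},
 \label{eq:fine}\\
 n\rho(p_0,p_{qt})&\ge c|t|^{\kappa/2}&&\text{if $1\le|t|\le A/q$}.
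 \label{eq:coarse}
\end{align}

\section{Tail representations}
\label{sec:tails}
\subsection{Known representations}
\label{sec:known}
For $a\in(0,2]$, let $\xi$ be the centred Gaussian field with stationary
increments and $\operatorname{var}\xi(t)=2\|t\|^a$. Consider a stationary
standard Gaussian field whose correlation is $1-\|t\|^a\{1+o(1)\}$ at the
origin and less than one elsewhere. For a cube $K$, Pickands' theorem
states that
\[
 R_K(u)\sim\cH_a|K|u^{2d/a},\qquad
 \cH_a=\lim_{T\to\infty}T^{-d}\,\E\sup_{t\in[0,T]^d}e^{\xi(t)-\|t\|^a}.
\]
For $\alpha\in(0,2)$ the marginal tail is classical
\citep[Section 1.2]{st94}. In our parameterisation, for fixed $y$,
\begin{equation}
 \Fb(u+y/\lambda)\sim(2\pi n)^{-1/2}e^{-n/\alpha-y}.
 \label{eq:margin}
\end{equation}
A short derivation is included in the proof of Lemma~\ref{le:pairs}.

\subsection{Reduction to an exponential moment}
The first two lemmas need none of conditions (A)--(C).

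\begin{lemma}
\label{le:monotone}
Let $\alpha\in(0,2)$. For every set $K$, the function $R_K$ is
non-decreasing on $(-\infty,u^*)$.
\end{lemma}

\begin{lemma}
\label{le:sandwich}
Let $\alpha\in(0,2)$ and $n_\pm=(1\pm n^{-1/3})^\alpha n$. Uniformly over
sets $K$ with $G_K(n)<\infty$, as $u\uparrow u^*$,
\[
 G_K(n_-)-e^{-n^{1/3}/2}G_K(n)\le R_K(u)\le\{1+o(1)\}G_K(n_+).
\]
\end{lemma}

For $\alpha=0$ we simply have $R_K(u)=G_K(n)$. To bound $G_K$ when
$\alpha>0$, let $B=[0,\delta]^d$ and let $\cD_k$ be the family of its
$2^{kd}$ closed dyadic subcubes. Put $M_k=\max_{Q\in\cD_k}\ell_n(f_Q)$, and
write $\Pr^Q$ and $\E^Q$ for the law tilted by $e^{\ell_n(f_Q)}$.

\begin{lemma}
\label{le:chain}
Let $\alpha\in(0,2)$ and assume (A). If $\delta$ is small and
$\tau=\{n\omega(\delta)\}^{1/2}\le2$, there are random variables $Y_k\ge0$
such that, for all $k\ge0$,
\[
 \sup_{t\in B}Z_n(t)\le M_k+Y_k,\qquad M_k\le M_0+Y_0,\qquad
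 \E^Be^{2Y_k}\le\exp(C\tau2^{-ck}).
\]
In particular, $G_B(n)\le e^{C\tau}$.
\end{lemma}

From now on $K$ is a compact set of positive volume whose boundary has
volume zero.

\begin{proposition}
\label{prop:order}
Let $\alpha\in[0,2)$ and assume (A). As $u\uparrow u^*$,
\[
 R_K(u)\sim G_K(n)\qquad\text{and}\qquad cq^{-d}\le G_K(n)\le Cq^{-d}.
\]
\end{proposition}

\begin{remark}
Condition (A) involves lower envelopes only. It allows
$\int\sup_{t\in Q}p_t\dd m=\infty$ for every cube $Q$, in which case a
stable field has unbounded sample paths on every cube
\citep[Section 10.2]{st94}. Proposition~\ref{prop:order} shows that they
are still bounded above.
\end{remark}

\subsection{Exact asymptotics}
Let $\mathbb D$ be the set of points of $\R^d$ with dyadic rational
coordinates, and for integers $k,T\ge1$ let
$F_{k,T}=2^{-k}\mathbb Z^d\cap[0,T]^d$. In the next two lemmas,
$n\to\infty$ and $\delta\to0$ with $n\omega(\delta)\to1$.

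\begin{lemma}
\label{le:finite}
Under (C) there is a field $\{W(t),t\in\mathbb D\}$ with values in
$[-\infty,\infty)$ such that
\begin{equation}
 \E\exp\Big\{\sum w_iW(t_i)\Big\}=e^{-\Delta(w,\boldsymbol t)}
 \quad\text{for all $w$ and $\boldsymbol t$}.
 \label{eq:W}
\end{equation}
For any such field and any finite $F\subset\mathbb D$, we have
$G_{\delta F}(n)\to\Theta(F)=\E\max_{t\in F}e^{W(t)}$.
\end{lemma}

\begin{lemma}
\label{le:grid}
Under (A) and (B),
$\lim_{k\to\infty}\limsup_{n\to\infty}\{G_{[0,\delta]^d}(n)-G_{\delta F_{k,1}}(n)\}=0$.
\end{lemma}

Proposition~\ref{prop:pickands} is our main result.

\begin{proposition}
\label{prop:pickands}
Let $\alpha\in[0,2)$ and assume (A), (B) and (C). The limit
\[
 \cH=\lim_{T\to\infty}T^{-d}\,\E\sup_{t\in[0,T]^d\cap\mathbb D}e^{W(t)}
\]
exists in $(0,\infty)$, and as $u\uparrow u^*$,
\[
 \Pr\Big\{\sup_{t\in K}X(t)>u\Big\}\sim\cH\,|K|\,q^{-d}\,\Fb(u).
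\]
\end{proposition}

\subsection{Smooth and log-normal spectral functions}
For smooth spectral functions the constant is given by the Fisher
information of the family $(p_t)$.

\begin{corollary}
\label{cor:smooth}
Let $\alpha\in(0,2)$. Suppose that $\sqrt{p_t}$ is continuously
differentiable in $t$, that
$\int\sup_{|t|\le1}\|\nabla\sqrt{p_t}\|^2\dd m<\infty$, and that
$\rho(p_0,p_t)>0$ for $t\neq0$. If
$J=4\int\nabla\sqrt{p_0}\,(\nabla\sqrt{p_0})^\top\dd m$ is non-singular,
then (A)--(C) hold and
\[
 R_K(u)\sim|K|\,(\det J)^{1/2}\Big(\frac{n}{2\pi\alpha^2}\Big)^{d/2}.
\]
\end{corollary}

Next let $m$ be the law of a continuous centred Gaussian field $U$ with
stationary increments, $U(0)=0$ and variance $\sigma^2(t)$, and let
$p_t=\exp\{U(t)-\sigma^2(t)/2\}$. This family is stationary
\citep{ksh09}. For $\alpha=0$, the field $1/X$ is the Brown--Resnick
field.

\begin{corollary}
\label{cor:BR}
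Suppose that $\sigma^2(t)\sim2\|t\|^a$ as $t\to0$, where $a\in(0,2]$, and
that $\sigma^2(t)>0$ for $t\ne0$. Then (A)--(C) hold, and

\noindent$(i)$ for $\alpha\in(0,2)$,
$R_K(u)\sim\cH_a|K|(n/\alpha^2)^{d/a}$;

\noindent$(ii)$ the Brown--Resnick field $1/X$ satisfies
\[
 \Pr\Big\{\inf_{t\in K}1/X(t)<1/u\Big\}\sim\cH_a^0\,|K|\,u^{2d/a}e^{-u},
\]
where
\[
 \cH_a^0=\lim_{T\to\infty}T^{-d}\,\E\sup_{t\in[0,T]^d\cap\mathbb D}
 \exp\Big[\min_{i\ge0}\{\Gamma_i-\xi_i(t)\}\Big].
\]
Here $\Gamma_0=0$, the points $\Gamma_1,\Gamma_2,\dots$ form a unit rate
Poisson process on $(0,\infty)$, and the $\xi_i$ are independent copies of
$\xi$, independent of these points.
\end{corollary}

\begin{remark}
The constant in case $(i)$ is the Gaussian constant of
Section~\ref{sec:known}, although $X$ has infinite variance. In case $(ii)$
the Gaussian field is replaced by the lower envelope of a Poisson system
of such fields.
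\end{remark}

\subsection{Gamma moving averages}
Non-Gaussian limits $W$ arise from singularities of the spectral
functions. Let $d=1$, let $m$ be Lebesgue measure, and let
$p_t(v)=p(t-v)$, where $p(y)=y^{b-1}e^{-y}/\Gamma(b)$ for $y>0$ and $p(y)=0$
otherwise. The behaviour of $p$ at its lower end point determines the
scale $q$.

\begin{corollary}
\label{cor:gamma}
Let $\alpha\in(0,2)$. Conditions (A) and (C) hold for all $b>0$, and (B)
holds for $b>1/2$. Moreover,
\[
 \frac{R_K(u)}{|K|}\sim
 \begin{cases}
 [n/\{2\pi\alpha^2(b-2)\}]^{1/2},&b>2,\\
 \{n\log n/(4\pi\alpha^2)\}^{1/2},&b=2,\\
 \cH\,n^{1/b},&1/2<b<2.
 \end{cases}
\]
In the last case $\Delta$ is the integral defining $D$, with $p$ replaced
by $y^{b-1}1\{y>0\}/\Gamma(b)$, and $\cH=1/\alpha$ when $b=1$. For
$0<b\le1/2$, the ratio $R_K(u)$ is of exact order $n^{1/b}$.
\end{corollary}

The one-dimensional smooth cases and the case $b=1$ are of the type
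studied by \citet{alb97,alb00}, and we claim no priority for them.

\section{Extensions to growing regions}
\label{sec:growing}
The role of the correlation function is taken by
\[
 r(t)=\log\frac{\E e^{X(0)+X(t)}}{\{\E e^{X(0)}\}^2}\quad(\alpha>0),
 \qquad r(t)=\int\min(p_0,p_t)\dd m\quad(\alpha=0).
\]
For $\alpha=0$ this is the tail correlation function of the max-stable
field. For $\alpha>0$ it is the $m$-integral of
\[
 \psi(f_0+f_t)-\psi(f_0)-\psi(f_t)
 =\int_0^{f_0}\!\int_0^{f_t}(x+y)^{\alpha-2}\dd x\dd y .
\]
Restricting the last integral to a square, or using
$x+y\ge\sqrt{xy}$, shows that in all cases
\begin{equation}
 c\int\min(p_0,p_t)\dd m\le r(t)\le C\int\sqrt{p_0p_t}\dd m .
 \label{eq:r}
\end{equation}

\begin{lemma}
\label{le:pairs}
Let $\alpha\in[0,2)$. For large $n$ and all $t$,
\[
 \Pr\{X(0)>u,X(t)>u\}\le C\Fb(u)e^{-cn\rho(p_0,p_t)} .
\]
If $t$ varies with $n$ so that $nr(t)\to0$, this probability is at most
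$\{1+o(1)\}\Fb(u)^2$.
\end{lemma}

\begin{proposition}
\label{prop:gumbel}
Let $\alpha\in[0,2)$. Assume (A), (B), (C) and
\begin{equation}
 r(t)\log|t|\to0\quad\text{as $|t|\to\infty$}.
 \label{eq:berman}
\end{equation}
Choose $u=u_L$ so that $\cH L^dq^{-d}\Fb(u)\to1$ as $L\to\infty$, and let
$\lambda_L$ be the corresponding value of $\lambda$. Then, for $y\in\R$,
\begin{equation}
 \lim_{L\to\infty}\Pr\Big[\lambda_L\Big\{\sup_{t\in[0,L]^d}X(t)-u_L\Big\}\le y\Big]
 =\exp(-e^{-y}).
 \label{eq:gumbel}
\end{equation}
For every $\alpha\in[0,2)$ there is a process on the line that satisfies
(A), (B), (C) and $r(t)=O(1/\log|t|)$, for which limit~\eqref{eq:gumbel}
fails.
\end{proposition}

By inequality~\eqref{eq:r}, condition~\eqref{eq:berman} holds for the gamma
moving averages. It holds for the log-normal model whenever
$\sigma^2(t)-8\log\log|t|\to\infty$, since there
$\int\sqrt{p_0p_t}\dd m=e^{-\sigma^2(t)/8}$.

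We have not shown that condition (B) can be removed. For gamma moving
averages with $b\le1/2$, and for spectral functions with jumps across
smooth hypersurfaces when $d\ge2$, our results give the equivalence and
the order in Proposition~\ref{prop:order}, but not the convergence of
$q^dG_K(n)$.

\section{Appendix}
\subsection{Proof of Lemma~\ref{le:monotone}}
By monotone convergence we may take $K$ finite. Let $(X_s)_{s\ge0}$ be the
L\'evy process in $\R^K$ with $X_1$ distributed as $\{X(t),t\in K\}$. All
its coordinates have the law of one L\'evy process $S$, which has no
upward jumps. By equation~\eqref{eq:transform}, $X_s$ has the law of
$s^{1/\alpha}X_1+\beta(s)$. The shift is common to all coordinates:
$\beta(s)=-s\log s$ if $\alpha=1$, and $\beta(s)=0$ otherwise.

Put $\Phi(s,y)=\Pr\{\max_tX_s(t)>y\}$. Select a coordinate that is maximal
at time $s$. Its increment over $(s,s+s']$ is independent of $X_s$ and is
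distributed as $S_{s'}$. Hence $\Phi(s+s',y)\ge\E\,\Phi(s,y-S_{s'})$. Fix
$u<v<u^*$. It follows that
\[
 \Phi(1-s,v-S_s)=\Phi(1,V_s),\qquad
 V_s=\frac{v-S_s-\beta(1-s)}{(1-s)^{1/\alpha}},\qquad0\le s<1,
\]
is a non-negative supermartingale.

Let $\tau$ be the first time that $V_s\le u$, with $\tau=1$ if there is no
such time. As $V_0=v$ and $V$ has no downward jumps, $V_\tau=u$ on
$\{\tau<1\}$. Apply optional stopping at dyadic stopping times decreasing
to $\tau$. Since $V$ is right-continuous and $\Phi(1,\cdot)$ is lower
semicontinuous, Fatou's lemma gives
\[
 \Phi(1,v)\ge\Phi(1,u)\Pr(\tau<1).
\]
On $\{S_1>v\}$ we have $V_s\to-\infty$ almost surely as $s\uparrow1$, so
that $\tau<1$. The strong Markov property and scaling now give
\[
 \Fb(v)=\Pr(\tau<1,S_1>v)=\E\{\Fb(V_\tau);\tau<1\}=\Fb(u)\Pr(\tau<1).
\]
Dividing the last two displays yields $R_K(v)\ge R_K(u)$.

\subsection{Proof of Lemma~\ref{le:sandwich}}
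Let $\pi_\lambda(\mathrm{d}y)=\lambda e^{\lambda y-\psi(\lambda)}\Fb(y)\dd y$.
This is a probability measure with moment generating function
$\theta\mapsto\lambda(\lambda+\theta)^{-1}e^{\psi(\lambda+\theta)-\psi(\lambda)}$.
Its mean is $\psi'(\lambda)-1/\lambda$ and its variance is
$(n+1)/\lambda^2$. Integration by parts gives
$G_K(\lambda^\alpha)=\int R_K\dd\pi_\lambda$.

Put $\lambda_\pm=(1\pm n^{-1/3})\lambda$. Since
$\psi'(\lambda_+)-u\sim n^{2/3}/\lambda$, Chebyshev's inequality gives
$\pi_{\lambda_+}([u,\infty))\to1$. By Lemma~\ref{le:monotone},
$G_K(n_+)\ge R_K(u)\pi_{\lambda_+}([u,\infty))$, which is the upper bound.
For $y>u=\psi'(\lambda)$, as $\psi''$ is decreasing,
\[
 \frac{\mathrm{d}\pi_{\lambda_-}}{\mathrm{d}\pi_\lambda}(y)
 \le\exp\{\psi(\lambda)-\psi(\lambda_-)-(\lambda-\lambda_-)\psi'(\lambda)\}
 \le e^{-n^{1/3}/2}.
\]
Splitting $\int R_K\dd\pi_{\lambda_-}$ at $u$ and using
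Lemma~\ref{le:monotone} again gives the lower bound.

\subsection{Proof of Lemma~\ref{le:chain}}
We first show that, for $g_0\le g\le g'$ and $\theta\ge1$,
\begin{equation}
 \log\E\exp[\ell_n(g_0)+\theta\{\ell_n(g')-\ell_n(g)\}]
 \le C\theta^2n\rho(g^\alpha,g'^\alpha).
 \label{eq:subg}
\end{equation}
Put $z=g'-g$. By equation~\eqref{eq:transform}, the left side is $n$ times
the integral of $\psi(g_0+\theta z)-\psi(g_0)-\theta\{\psi(g')-\psi(g)\}$.
By convexity this does not decrease when $g_0$ is replaced by $g$. With
$\varphi(y)=\psi(g+yz)$, it is therefore at most
\[
 \varphi(\theta)-\varphi(0)-\theta\{\varphi(1)-\varphi(0)\}
 =(\theta-1)\int_0^1y\varphi''(y)\dd y+\int_1^\theta(\theta-y)\varphi''(y)\dd y .
\]
Here $\varphi''(y)=z^2(g+yz)^{\alpha-2}$ and $g+yz\ge\min(y,1)g'$. So the
expression is at most $(\theta/\alpha+\theta^2/2)z^2g'^{\alpha-2}$.
Concavity gives $g'^{\alpha/2}-g^{\alpha/2}\ge(\alpha/2)g'^{\alpha/2-1}z$,
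and inequality~\eqref{eq:subg} follows.

Let $\zeta_j$ be the maximum of $\{\ell_n(f_{Q'})-\ell_n(f_Q)\}_+$ over
$Q\in\cD_j$ and $Q'\in\cD_{j+1}$ with $Q'\subset Q$. Put
$Y_k=\sum_{j\ge k}\zeta_j$. Clearly $M_k\le M_0+Y_0$. For $t\in B$ choose
nested cubes $Q_j\in\cD_j$ that contain $t$. By
inequalities~\eqref{eq:hell} and~\eqref{eq:fine},
$e^{\ell_n(f_{Q_j})/2}\to e^{\ell_n(f_t)/2}$ in mean square. Hence
$Z_n(t)\le M_k+Y_k$ almost surely.

Let $\theta_j=A2^{j\kappa'/2}/\tau$, with the constant $A$ so large that
$\sum_j2/\theta_j\le1$ whenever $\tau\le2$. For $t\in Q'\subset Q$ we have
$f_B\le f_Q\le f_{Q'}\le f_t$. Inequalities~\eqref{eq:fine}
and~\eqref{eq:subg} therefore give
\[
 \E^Be^{\theta_j\zeta_j}\le1+2^{(j+1)d}e^{CA^2}\le e^{C(j+1)} .
\]
By H\"older's inequality,
$\log\E^Be^{2Y_k}\le C\sum_{j\ge k}(j+1)/\theta_j\le C\tau2^{-ck}$. Last,
$G_B(n)\le\E e^{M_0+Y_0}=\E^Be^{Y_0}$.

\subsection{Proof of Proposition~\ref{prop:order}}
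Let $n'\sim n$, and write $L_B=\sup_{t\in B}e^{Z_{n'}(t)}$. Call the cubes
$q(i+[0,1]^d)$, $i\in\mathbb Z^d$, cells. We claim that cells $B$ and $B'$
with indices $i$ and $i'$, lying in a fixed bounded set, satisfy
\begin{equation}
 \E L_B\le C,\qquad\E\min(L_B,L_{B'})\le C\exp(-c|i-i'|^{\kappa/2}).
 \label{eq:cross}
\end{equation}
The triangle inequality and inequalities~\eqref{eq:fine}
and~\eqref{eq:coarse} give $n'\rho(p_B,p_{B'})\ge c|i-i'|^{\kappa/2}-C$. For
$\alpha>0$, the first bound is in Lemma~\ref{le:chain}. That lemma, the
Cauchy--Schwarz inequality and inequality~\eqref{eq:hell} also give
\[
 \E\{L_B;\ell_{n'}(f_B)\le\ell_{n'}(f_{B'})\}
 \le C\big[{\Pr}^B\{\ell_{n'}(f_B)\le\ell_{n'}(f_{B'})\}\big]^{1/2}
 \le Ce^{-cn'\rho(p_B,p_{B'})}.
\]
Adding the same bound with $B$ and $B'$ interchanged proves the claim. For
$\alpha=0$, the event $L_B>0$ requires that no Poisson point satisfies
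$\Gamma_i\le n'p_B(V_i)$. Hence the two expectations are at most
$\exp\{n'(1-\int p_B\dd m)\}$ and
$\exp[n'\{1-\int\max(p_B,p_{B'})\dd m\}]$. The claim follows because
$n'(1-\int p_B\dd m)\le C$ and
$\int\max(p_B,p_{B'})\dd m=\int p_B\dd m+\rho(p_B,p_{B'})/2$.

For non-negative numbers,
$\sum a_i-\sum_{i<j}\min(a_i,a_j)\le\max a_i\le\sum a_i$. The upper
inequality gives $G_K(n')\le Cq^{-d}$. Apply the lower one to the cells
inside $K$ with indices in $A\mathbb Z^d$, where $A$ is a large integer.
Since $\E L_B\ge1$, we get $G_K(n')\ge cq^{-d}$.

Now group the cells into blocks that are translates of $B_T=[0,Tq]^d$. The
number of blocks that meet $K$, and the number contained in $K$, are both
asymptotic to $|K|(Tq)^{-d}$. The second bound in~\eqref{eq:cross}, summed
over cells $B$ in one block and cells $B'$ outside it, is at most
$CT^{d-1}$. The same two inequalities, applied to blocks, give
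\begin{equation}
 \limsup_{n\to\infty}\big|q^dG_K(n')-|K|T^{-d}G_{B_T}(n')\big|\le C/T .
 \label{eq:blocks}
\end{equation}

It remains to prove the equivalence when $\alpha>0$. By
equation~\eqref{eq:transform}, $Z_{n_1+n_2}$ is distributed as the sum of
independent copies of $Z_{n_1}$ and $Z_{n_2}$. As $\E e^{Z_n(t)}=1$, the
function $G$ is non-decreasing and submultiplicative in $n$ for any set.
For fixed $T$ we have $(n_+-n_-)\omega(Tq)\to0$, so Lemma~\ref{le:chain}
gives
\[
 1\le G_{B_T}(n_+)/G_{B_T}(n_-)\le G_{B_T}(n_+-n_-)\to1 .
\]
Use inequality~\eqref{eq:blocks} with $n'=n_\pm$ and let $T\to\infty$. This
shows that $G_K(n_+)-G_K(n_-)=o(q^{-d})$, and Lemma~\ref{le:sandwich}
completes the proof.

\subsection{Proof of Lemma~\ref{le:finite}}
Enumerate $\mathbb D$ as $t_1,t_2,\dots$ and put
$S=\sum_i2^{-i}e^{Z_n(\delta t_i)}$, so that $\E S=1$. Under the law with
density $S$, the sequence $(e^{Z_n(\delta t_i)}/S)_{i\ge1}$ takes values
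in the compact space $\prod_i[0,2^i]$. Any subsequence thus has a further
subsequence along which it converges weakly, to $(e^{W(t_i)})_{i\ge1}$
say. Along it, for every continuous function $\varphi$ of finitely many
coordinates that is homogeneous of degree one,
\[
 \E\varphi(e^{Z_n(\delta\cdot)})=\E\{S\varphi(e^{Z_n(\delta\cdot)}/S)\}
 \to\E\varphi(e^W).
\]
Weighted geometric means give equation~\eqref{eq:W}, and maxima give
$G_{\delta F}(n)\to\Theta(F)$ along the subsequence.

It suffices to check that equation~\eqref{eq:W} determines $\Theta(F)$.
Take $s_1,\dots,s_j\in F$. Consider the distribution of
$\{W(s_i)-W(s_1)\}_{i\ge2}$ under the finite measure with density
$e^{W(s_1)}1\{\min_iW(s_i)>-\infty\}$. Equation~\eqref{eq:W} specifies its
Laplace transform on an open set, and so determines it. Hence it
determines $\E\min_ie^{W(s_i)}$, and inclusion--exclusion gives
$\Theta(F)$.

\subsection{Proof of Lemma~\ref{le:grid}}
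Let $B=[0,\delta]^d$. The set $\delta F_{k,1}$ consists of the vertices of
the cubes in $\cD_k$.

First let $\alpha=0$, and put $z=\sup|p_s-p_t|$ over $s,t\in B$ with
$|s-t|\le2^{-k}\delta$. With probability $\exp(-n\int z\dd m)$, no point has
$\Gamma_i\le nz(V_i)$. Given this event, the points
$(\Gamma_i-nz(V_i),V_i)$ have the original law. If their field exceeds $n$
at some $t\in B$, then the field of the unshifted points is at least $n$
at the nearest vertex. As the margins are continuous,
\[
 G_{\delta F_{k,1}}(n)\ge\exp\Big(-n\int z\dd m\Big)G_B(n),
\]
and (B)$(i)$ and the bound $G_B(n)\le C$ give the result.

Now let $\alpha>0$. By Lemma~\ref{le:chain} and the Cauchy--Schwarz
inequality,
\[
 G_B(n)-\E e^{M_k}\le\E^B\{e^{Y_0}(e^{Y_k}-1)\}
 \le C(\E^Be^{2Y_k}-1)^{1/2}\le C2^{-ck}.
\]
So we need only compare $M_k$ with the maximum over vertices. Fix
$y\in(0,1)$ and put $\epsilon=\min\{1,y\kappa'/(d+1)\}$. For a vertex $s$ of
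$Q\in\cD_k$, let $h_{Q,s}(x,v)=x\{f_s(v)-f_Q(v)\}$. Call $s$ \emph{bad for
$Q$} if some point of $N$ has $h_{Q,s}>\epsilon$. Under $\Pr^Q$ the
intensity of $N$ is $\mu=ne^{-xf_Q}\nu$. When $g_0=g=f_Q$, $g'=f_s$ and
$\theta=2$, the left side of inequality~\eqref{eq:subg} equals
$\int(1-e^{-h_{Q,s}})^2\dd\mu$. Therefore
\begin{equation}
 \int\min(h_{Q,s},1)^2\dd\mu\le C2^{-k\kappa'},\qquad
 \mu(h_{Q,s}>\epsilon)\le C_\epsilon2^{-k\kappa'} .
 \label{eq:atoms}
\end{equation}
With $h=h_{Q,s}$ and $\theta>0$, the exponential formula gives
\[
 \log\E^Q\big[e^{\theta\{\ell_n(f_Q)-\ell_n(f_s)\}};\ s\text{ not bad}\big]
 =\int\big\{e^{\theta h}1(h\le\epsilon)-1-\theta(1-e^{-h})\big\}\dd\mu .
\]
The integrand is negative for $h>\epsilon$, and is at most
$C_\epsilon h^2e^{\theta\epsilon}$ for $h\le\epsilon$. Choose $\theta$ with
$e^{\theta\epsilon}=2^{k\kappa'}$. The integral is then at most
$C_\epsilon$, and Markov's inequality gives
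\begin{equation}
 {\Pr}^Q\{\ell_n(f_Q)-\ell_n(f_s)>y,\ s\text{ not bad}\}
 \le C_\epsilon2^{-k(d+1)} .
 \label{eq:bennett}
\end{equation}

Let $\Omega_Q$ be the event that every vertex of $Q$ is bad for $Q$, and
let $\Omega^*$ be the event that $\Omega_Q$ occurs for a cube attaining
$M_k$. Summing inequality~\eqref{eq:bennett} over cubes and vertices, we
obtain
\[
 \E e^{M_k}\le e^yG_{\delta F_{k,1}}(n)+C_\epsilon2^{-k}+\E(e^{M_k};\Omega^*).
\]
Since $G_{\delta F_{k,1}}(n)\le C$ and $y$ is arbitrary, it remains to show
that the last term vanishes as $n\to\infty$ and then $k\to\infty$.

That term is at most $\sum_Q\Pr^Q(\Omega_Q)$. Under (B)$(ii)$,
inequality~\eqref{eq:atoms} bounds this sum by
$C_\epsilon2^{k(d-\kappa')}$. Under (B)$(iii)$, $f_Q$ is the minimum of
$f_s$ over the vertices, so no single point of $N$ makes all vertices bad.
Thus $\Omega_Q$ needs two points in a set of $\mu$-measure at most
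$C_\epsilon2^{-k\kappa'}$, and the sum is at most
$C_\epsilon2^{k(d-2\kappa')}$. Both bounds tend to zero.

Under (B)$(i)$, let $z=\max_{Q,s}(f_s-f_Q)$. The event $\Omega^*$ needs a
point with $xz(v)>\epsilon$, so
\[
 {\Pr}^B(\Omega^*)\le n\int1(xz>\epsilon)e^{-xf_B}\dd\nu
 \le C_\epsilon n\int\min(z^\alpha,z^2f_B^{\alpha-2})\dd m .
\]
Let $O_k=\sup|\sqrt{p_s}-\sqrt{p_t}|$ over $s,t\in B$ with
$|s-t|\le2^{-k}\delta$. Then $z\le C(\sqrt{p_B}+O_0)^{2/\alpha-1}O_k$. Use
the second term of the minimum where $O_0\le\sqrt{p_B}$ and the first term
elsewhere. In both cases the integrand is at most
$CO_0^{2-\alpha}O_k^\alpha$. By H\"older's inequality,
\[
 {\Pr}^B(\Omega^*)\le C_\epsilon\Big(n\int O_0^2\dd m\Big)^{1-\alpha/2}
 \Big(n\int O_k^2\dd m\Big)^{\alpha/2}.
\]
By (B)$(i)$ the second factor vanishes in the double limit. The first is
bounded, because $O_0\le2^jO_j$ for every $j$. Last,
$\E(e^{M_k};\Omega^*)\le C\Pr^B(\Omega^*)^{1/2}$ by Lemma~\ref{le:chain}.

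\subsection{Proof of Proposition~\ref{prop:pickands}}
For an integer $T$, let $\Theta_T=\lim_k\Theta(F_{k,T})$, which is the
expectation in the definition of $\cH$. Summing over the cells of $B_T$
gives
\[
 0\le G_{B_T}(n)-G_{qF_{k,T}}(n)\le T^d\{G_{B_1}(n)-G_{qF_{k,1}}(n)\}.
\]
Lemmas~\ref{le:finite} and~\ref{le:grid} therefore give
$G_{B_T}(n)\to\Theta_T$. By inequality~\eqref{eq:blocks}, the upper and lower
limits of $q^dG_K(n)$ both lie within $C/T$ of $|K|T^{-d}\Theta_T$. Hence
they coincide and $T^{-d}\Theta_T$ converges. Non-integer $T$ are covered
by monotonicity. Proposition~\ref{prop:order} shows that the limit $\cH$ is
positive and finite, and that $q^dR_K(u)\to\cH|K|$.

\subsection{Proofs of Corollaries~\ref{cor:smooth}--\ref{cor:gamma}}
\emph{Corollary~\ref{cor:smooth}.} Take $\omega(\delta)=\delta^2$. The mean
value theorem gives (B)$(i)$ and the upper bound in (A). The lower bound
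follows from $\rho(p_0,p_t)\sim t^\top Jt/4$. The integrand of
$D(w,\delta\boldsymbol t)$ is at most
$C\max_{i,k}(\sqrt{p_{\delta t_i}}-\sqrt{p_{\delta t_k}})^2$. It is
$o(\delta^2)$ where $p_0=0$, since $\nabla\sqrt{p_0}=0$ there. Taylor
expansion elsewhere and dominated convergence give
\[
 \Delta(w,\boldsymbol t)=\tfrac12\sum w_i(t_i-\bar t)^\top\Sigma(t_i-\bar t),
 \qquad\Sigma=J/\alpha^2,\quad\bar t=\sum w_it_i .
\]
So we may take $W(t)=t^\top\zeta-t^\top\Sigma t/2$, where $\zeta$ has the
$N(0,\Sigma)$ density $\phi$. Then
$\Theta_T=\int\sup_{t\in[0,T]^d}\phi(z-\Sigma t)\dd z\sim T^d\phi(0)\det\Sigma$,
which gives $\cH=(2\pi)^{-d/2}(\det\Sigma)^{1/2}$.

\medskip\noindent\emph{Corollary~\ref{cor:BR}.} The fields
$\delta^{-a/2}U(\delta\cdot)$ converge to $\xi$ in finite-dimensional
distributions. On a fixed cube, and for small $\delta$, their increments
have variance at most $C|s-t|^a$. By the inequalities of Dudley and Borell,
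their suprema have uniformly sub-Gaussian tails, and all moments of their
moduli of continuity tend to zero with the mesh, uniformly in $\delta$.
Since $|e^x-e^y|\le|x-y|e^{\max(x,y)}$, we obtain (B)$(i)$ and the upper
bound in (A), with $\omega(\delta)=\delta^a$ for $\alpha>0$ and
$\omega(\delta)=\delta^{a/2}$ for $\alpha=0$. The rest of (A) holds because
$\rho(p_0,p_t)$ equals $2\{1-e^{-\sigma^2(t)/8}\}$ for $\alpha>0$ and
$2\Pr\{|N(0,1)|\le\sigma(t)/2\}$ for $\alpha=0$. The same moment bounds
justify Taylor expansion in $D$.

For $\alpha>0$ this gives
$\Delta=\E[\sum w_i\xi(t_i)^2-\{\sum w_i\xi(t_i)\}^2]/(2\alpha^2)$. So
$W(t)=\xi(t)/\alpha-\|t\|^a/\alpha^2$, and $\cH=\alpha^{-2d/a}\cH_a$ by
self-similarity. For $\alpha=0$ it gives $\Delta=\E Y$, where
$Y=\max_j\xi(t_j)$. Put $W^0(t)=\min_{i\ge0}\{\Gamma_i-\xi_i(t)\}$. Then
\[
 \E\min_je^{W^0(t_j)}=\int_\R\Pr(Y<-y)\,e^{y-\E(Y+y)_+}\dd y=e^{-\E Y},
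\]
because the integrand is the derivative of $e^{y-\E(Y+y)_+}$. For
$\alpha=0$, the right side is also the limit of
$\E\min_je^{Z_n(qt_j)}=e^{-nD(w,q\boldsymbol t)}$. Inclusion--exclusion
gives $\Theta(F)=\E\max_Fe^{W^0}$, as required.

\medskip\noindent\emph{Corollary~\ref{cor:gamma}.} Take
$A>2\max_i|t_i|$. The integrand of $D(w,\delta\boldsymbol t)$ vanishes for
$v>A\delta$. Substituting $v=\delta v'$ shows that the contribution of
$|v|\le A\delta$, divided by $\delta^b$, converges to the integral over
$|v'|\le A$ with $p$ replaced by $y^{b-1}1\{y>0\}/\Gamma(b)$. The
contribution of $v<-A\delta$ is at most
$C\delta^2\int_{A\delta/2}^\infty p'^2/p$. For $b<2$ this is
$\delta^b\{O(A^{b-2})+o(1)\}$. Letting $A\to\infty$ gives (C), with
$\omega(\delta)=\delta^b$ and the stated $\Delta$.

For $b\ge2$, Taylor expansion shows that the contribution of $v<-A\delta$
is
\[
 \{1+O(1/A)+o(1)\}\frac{\delta^2}{2\alpha^2}\sum w_i(t_i-\bar t)^2
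 \int_{A\delta}^\infty\frac{p'(y)^2}{p(y)}\dd y .
\]
The last integral tends to $1/(b-2)$ if $b>2$ and is asymptotic to
$\log(1/\delta)$ if $b=2$, so this contribution dominates. Thus (C) holds
with $\omega(\delta)=\delta^2$ and $\omega(\delta)=\delta^2\log(1/\delta)$
respectively, and $\cH$ is found as for Corollary~\ref{cor:smooth}. When
$b=2$ we have $q^{-2}\sim(n\log n)/2$.

For every $b$, the case of two points with equal weights shows that
$\rho(p_0,p_t)$ is of exact order $\omega(|t|)$. As $p$ is unimodal,
$p_{[-\delta,\delta]}=\min(p_{-\delta},p_\delta)$. So (A) holds, and
(B)$(iii)$ holds if $b>1/2$.

If $b=1$, then on $[0,\infty)$ we may take for $W$ the L\'evy process with
no upward jumps and Laplace exponent $\psi(\theta)-\theta\psi(1)$. Under
the law $\widetilde\Pr$ obtained by tilting with the martingale $e^W$, its
mean drift is $\psi'(1)-\psi(1)=1/\alpha$. As there is no overshoot,
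$e^y\Pr(\sup_{[0,T]}W\ge y)=\widetilde\Pr(\sup_{[0,T]}W\ge y)$ for $y>0$.
Hence $\Theta_T=1+\widetilde\E\sup_{[0,T]}W\sim T/\alpha$.

\subsection{Proof of Lemma~\ref{le:pairs}}
For $\alpha=0$ the probability is
$e^{-n-n\rho(p_0,p_t)/2}=e^{-2n+nr(t)}$. Let $\alpha>0$ and put
\[
 \Xi(y)=\frac1{\Gamma(2-\alpha)}\int_0^\infty(1-\cos xy)e^{-x}x^{-1-\alpha}\dd x .
\]
Then $\Xi(y)\sim y^2/2$ as $y\to0$, and
$n\Xi(y/\sqrt n)\ge c\min(y^2,|y|^\alpha)$ for $n\ge1$. After tilting by
$e^{\ell_n(g)}$, the characteristic function of $\ell_n(g)$ has modulus
$\exp\{-n\Xi(y)\int g^\alpha\dd m\}$.

For $g=f_0$, the tilted law of $Z_n(0)$ is that at time $n$ of a L\'evy
process with mean $1/\alpha$ and variance one per unit time. By the central
limit theorem and Fourier inversion, the tilted density of
$\{Z_n(0)-n/\alpha\}/\sqrt n$ converges uniformly to the standard normal
density. Undoing the tilt gives relation~\eqref{eq:margin}.

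For $g=(f_0+f_t)/2$, the variable $Y=\{Z_n(0)+Z_n(t)\}/2$ differs from
$\ell_n(g)$ by a constant, and $\int g^\alpha\dd m\ge2^{-\alpha}$. Its
tilted density is therefore at most $Cn^{-1/2}$. Hence
$\Pr(Y>n/\alpha)\le Cn^{-1/2}e^{-n/\alpha}\E e^Y$, and the first assertion
follows from~\eqref{eq:hell} and~\eqref{eq:margin}.

For the second assertion, tilt by $e^{Z_n(0)+Z_n(t)-nr(t)}=e^{\ell_n(g)}$,
where $g=f_0+f_t$. Let $H$ be the image of $g^\alpha\dd m$ under
$w=f_0/g\in[0,1]$. Then
\[
 \int w^\alpha\dd H=\int(1-w)^\alpha\dd H=1,\qquad
 r(t)=\int\{\psi(1)-\psi(w)-\psi(1-w)\}\dd H .
\]
The mass of $H$ is bounded, and the last integrand is continuous on
$[0,1]$ and positive on $(0,1)$. So $r(t)\to0$ forces $H$ to converge weakly
to unit masses at $0$ and $1$. The tilted characteristic function of
$(Z_n(0),Z_n(t))/\sqrt n$ has modulus
\[
 \exp\Big[-n\int\Xi\Big\{\frac{y_1w+y_2(1-w)}{\sqrt n}\Big\}\dd H(w)\Big]
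 \to e^{-(y_1^2+y_2^2)/2}.
\]
Restrict the integral to $w\ge3/4$ if $|y_1|\ge|y_2|$, and to $w\le1/4$
otherwise. This shows that the modulus is eventually at most
$\exp\{-c\min(|y|^2,|y|^\alpha)\}$. By Fourier inversion, the tilted
density of $(Z_n(0),Z_n(t))$ is at most $\{1+o(1)\}/(2\pi n)$. Undoing the
tilt bounds the joint exceedance probability by
$\{1+o(1)\}e^{nr(t)-2n/\alpha}/(2\pi n)$, as required.

\subsection{Proof of Proposition~\ref{prop:gumbel}}
Put $u=u_L+y/\lambda_L$. This changes $n$ and $q$ only by factors that tend
to one. By relation~\eqref{eq:margin}, or directly if $\alpha=0$, we have
$\cH L^dq^{-d}\Fb(u)\to e^{-y}$, and $\log L$ is of exact order $n$.
Lemmas~\ref{le:finite} and~\ref{le:grid} also apply with $n_\pm$ in place of
$n$. Lemma~\ref{le:sandwich} therefore gives
\[
 R_{qF_{k,T}}(u)\to\Theta(F_{k,T}),\qquad R_{B_1}(u)\to\Theta_1 .
\]
Put $\epsilon_k=\Theta_1-\Theta(F_{k,1})$. Then $\epsilon_k\to0$ and
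$0\le\Theta_T-\Theta(F_{k,T})\le\epsilon_kT^d$.

Consider the blocks of side $Tq$ contained in $[0,L]^d$. Let $I_i$ be the
translate of $qF_{k,T}$ in block $i$, and let $A_i=\{\max_{I_i}X>u\}$. Sum
over cells, noting that those not in a block form a negligible fraction.
This shows that $\Pr(\sup_{[0,L]^d}X\le u)$ and $\Pr(\bigcap A_i^c)$ differ
by at most $C\epsilon_k+o(1)$. Also
\[
 \prod_i\Pr(A_i^c)\to\exp\{-e^{-y}\Theta(F_{k,T})/(\cH T^d)\}.
\]

Each $X(t)$ is a limit in probability of decreasing functions of $N$. The
Harris inequality states that two bounded decreasing functions of a
Poisson process are non-negatively correlated \citep[Theorem 20.4]{lp17}.
As association is preserved under weak limits, finite collections of the
$X(t)$ are associated, and so are the indicators $\chi_t=1\{X(t)>u\}$. We
now use an argument of \citet{new80}. The functions $\max\chi_t$,
$\sum\chi_t$ and $\sum\chi_t-\max\chi_t$ are all non-decreasing. The
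covariance of two maxima therefore lies between zero and the covariance of
the corresponding sums. Adding the blocks one at a time gives
\begin{equation}
 0\le\Pr\Big(\bigcap A_i^c\Big)-\prod\Pr(A_i^c)
 \le\sum_{i<j}\sum_{s\in I_i}\sum_{t\in I_j}\operatorname{cov}(\chi_s,\chi_t).
 \label{eq:newman}
\end{equation}

There are at most $C/\{T^d\Fb(u)\}$ blocks and at most $C_k/\Fb(u)$ grid
points. We split the sum into three ranges and apply
Lemma~\ref{le:pairs}.

$(i)$ By inequality~\eqref{eq:coarse}, pairs with $|s-t|\le1$ contribute at
most $C_kT^{d-1}\Fb(u)$ for each block. Their total is at most $C_k/T$.

$(ii)$ By (A), inequality~\eqref{eq:r} and condition~\eqref{eq:berman}, we
have $\inf_{|t|\ge1}\rho(p_0,p_t)>0$. So pairs with
$1<|s-t|\le e^{\gamma n}$ contribute at most
$C_k(e^{\gamma n}/q)^de^{-cn}$. This tends to zero for a small fixed
$\gamma>0$.

$(iii)$ If $|s-t|>e^{\gamma n}$, then $nr(s-t)\to0$ uniformly by
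condition~\eqref{eq:berman}. The covariances are uniformly $o\{\Fb(u)^2\}$,
and their total tends to zero.

Letting $L\to\infty$, then $T\to\infty$ and then $k\to\infty$ proves
limit~\eqref{eq:gumbel}.

For the last assertion, let $m$ be Lebesgue measure on $\R$ and
$p_t(v)=p(t-v)$, where
\[
 p(v)=\frac{c}{(e+v^2)^{1/2}\log^2(e+v^2)} .
\]
Conditions (A)--(C) hold by Corollary~\ref{cor:smooth} if $\alpha>0$. If
$\alpha=0$ they hold with $\omega(\delta)=\delta$, by the mean value theorem
and dominated convergence. In $\int\sqrt{p_0p_t}\dd m$, the range
$|v|\le2|t|$ contributes $O(1/\log^2|t|)$ and its complement contributes
$O(1/\log|t|)$. So $r(t)=O(1/\log|t|)$. On the other hand,
\[
 \int p_{[0,L]}\dd m\ge\int_L^\infty p(v)\dd v\ge c/\log L\ge c/n .
\]

Let $M=\lambda_L(\sup_{[0,L]}X-u_L)$ and fix $y\ge1$. For the Poisson
process $N$ that defines $X$, consider the set
\[
 \{(x,v):\lambda_Lxf_{[0,L]}(v)>y\}\quad(\alpha>0),\qquad
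 \{(\gamma,v):\gamma\le(u_L-y)p_{[0,L]}(v)\}\quad(\alpha=0).
\]
For large $L$ it has a subset $A$ of intensity $a=cy^{-\alpha}\le1$, where
$c$ does not depend on $y$. If $M\le0$, then adding any point of $A$ to $N$
makes $M\le-y$. The Mecke equation \citep[Theorem 4.1]{lp17} and the
Cauchy--Schwarz inequality give
\[
 a\Pr(M\le0)\le\E\{N(A);M\le-y\}\le\{2a\Pr(M\le-y)\}^{1/2}.
\]
Limit~\eqref{eq:gumbel} would then imply $\exp(-e^y)\ge cy^{-\alpha}$ for
all $y\ge1$, which is false.

\end{document}
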